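\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short proof of the exchange distance bound for split matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two bases of a matroid can trade elements by symmetric exchanges, and conjectures of Gabow and White ask which basis pairs can be reached in this way. B\'erczi and Schwarcz answered the question for split matroids: in rank $r$, compatible basis pairs $(A_1,A_2)$ and $(B_1,B_2)$ are at most $\min\{r,r-|A_1\cap B_1|+1\}$ symmetric exchanges apart.

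We give a short proof of this theorem. A double counting argument describes the only configuration in which the greedy procedure can stop early, and a single construction completes the sequence from there. The proof applies more generally to the common bases of two connected split matroids. It also recovers the polynomial-time algorithm for finding a shortest exchange sequence.
\end{abstract}

\section{Introduction}

A matroid $M=(S,\cB)$ is given by a finite \textbf{ground set} $S$ and a non-empty family $\cB$ of \textbf{bases} obeying the \textbf{exchange axiom}: whenever $A,B\in\cB$ and $e\in A-B$, some $f\in B-A$ satisfies $A-e+f\in\cB$. Repeated use of the axiom turns $A$ into $B$ in $|A-B|$ steps. It is much harder to move two bases at once when they may only trade elements with each other.

Let $(A_1,A_2)$ be an ordered pair of bases, and let $e\in A_1-A_2$ and $f\in A_2-A_1$. If $(A_1-e+f,A_2+e-f)$ is again a pair of bases, then passing to it is called a \textbf{symmetric exchange}. The \textbf{exchange distance} of $(A_1,A_2)$ and $(B_1,B_2)$ is the least length of a sequence of symmetric exchanges leading from one to the other. It can be finite only if the pairs are \textbf{compatible}, meaning that $A_1\cap A_2=B_1\cap B_2$ and $A_1\cup A_2=B_1\cup B_2$. In rank $r$ it is at least $r-|A_1\cap B_1|$. A sequence starting at $(A_1,A_2)$ is \textbf{strictly monotone} if every exchange in it brings the first basis closer to $B_1$.

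The study of this distance goes back to two conjectures, due to Gabow~\cite{Gabow} and White~\cite{White}. We state the second one for pairs only.

\begin{conj}[Gabow]\label{conj:gabow}
Any two bases $A$ and $B$ of a rank-$r$ matroid can be listed as $a_1,\dots,a_r$ and $b_1,\dots,b_r$ so that, for each $i$, swapping the first $i$ entries of the two lists produces two bases.
\end{conj}

\begin{conj}[White]\label{conj:white}
Compatible basis pairs have finite exchange distance.
\end{conj}

\paragraph{Previous work.}
Both statements hold for sparse paving matroids by a result of Bonin~\cite{Bonin}, and for regular matroids by a result of B\'erczi, M\'atrav\"olgyi and Schwarcz~\cite{BMSreg}. Larson~\cite{Larson} recently disproved Conjecture~\ref{conj:white} with a binary matroid, while Conjecture~\ref{conj:gabow} is still open.

B\'erczi and Schwarcz~\cite{BS} verified both conjectures for split matroids by bounding the exchange distance of compatible pairs by $\min\{r,r-|A_1\cap B_1|+1\}$. Their work was followed by a weighted version~\cite{BMSw} and by a theorem on cyclic orderings of several bases~\cite{BJM}. White's conjecture for longer basis sequences was proved for paving matroids by Yu and Yuen~\cite{YY}, and for split matroids by Bai and Zhang~\cite{BZ} and by Ercan~\cite{Ercan}. For elementary split matroids, a special case of \cite[Lemma~5]{BZ} gives another proof of the bound $r-|A_1\cap B_1|+1$. It does not give the bound $r$, which is the one needed for Gabow's conjecture, and the full theorem is quoted there from~\cite{BS}.

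\paragraph{Split matroids.}
This class was defined by Joswig and Schr\"oter~\cite{JS} through splits of the hypersimplex, and it contains all paving matroids and their duals. B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi~\cite{BKSYY} showed that every connected split matroid is an \textbf{elementary split matroid}: its bases are cut out by upper bounds on their intersections with certain hyperedges, any two of which overlap only a little. Like the earlier proofs, ours starts from this description.

\paragraph{Our results.}
We give a short proof of the theorem of B\'erczi and Schwarcz in its full form. Apart from basic matroid theory, it uses only the structural facts on split matroids listed in Section~\ref{sec:pre}. Basis pairs can be viewed as common bases of a matroid and its dual, see~\cite{BMSreg}, and our argument works for the common bases of any two connected split matroids. To our knowledge, this more general statement is new.

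The overall plan is that of~\cite{BS}: exchange greedily, find four tight hyperedges when no exchange is left, and finish by an alternating sequence through an auxiliary element. The basic properties of tight sets, which we reprove, are \cite[Lemma~6]{BS}.\footnote{Statements of \cite{BS} are numbered as in the arXiv version of March 2022.} Grouping the infeasible exchanges by the hyperedge that forbids them, and bounding the sizes of the groups, also appears in the proofs of \cite[Lemmas~5 and~6]{BZ}. The savings come from three places.
\begin{itemize}\itemsep0em
\item We replace each tight hyperedge by its symmetric difference with the current basis. The resulting sets are pairwise disjoint, and they treat entering and leaving elements alike.
\item One chain of inequalities yields the four hyperedges, their incidences and the sizes of the parts. This takes the place of \cite[Claims~8, 9 and~11]{BS}.
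\item We observe that repairing the greedy sequence and making one extra exchange are the same operation. One construction thus replaces the eight subcases of \cite[Claim~10]{BS} and the two closing constructions of that proof. The estimate of \cite[Claim~12]{BS} is not needed, and the auxiliary element of \cite[Claim~13]{BS} is supplied by connectivity.
\end{itemize}

Section~\ref{sec:pre} fixes notation and states the results we quote. The proof occupies Section~\ref{sec:main}. In Section~\ref{sec:opt} we show that the sequences it produces are optimal and can be computed efficiently.

\section{Preliminaries}
\label{sec:pre}

We write $X-Y$ for the difference and $X\sd Y$ for the symmetric difference of two sets, and omit braces around single elements. A set $F$ \textbf{halves} a set $D$ if $|F\cap D|=|D|/2$. Two elements are on \textbf{opposite sides} of a set $X$ if exactly one of them belongs to $X$.

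Our matroid terminology follows Oxley~\cite{Oxley}. The rank function of $M$ is $r_M$ and its dual is $M^*$. Recall that $M$ is connected if and only if $r_M(H)+r_M(S-H)>r_M(S)$ for every non-empty proper subset $H$ of $S$, and that $M^*$ is connected whenever $M$ is.

Given two matroids on the same ground set, a \textbf{path} of length $\ell$ is a sequence $X_0,\dots,X_\ell$ of common bases with $|X_{j-1}\sd X_j|=2$ for $j=1,\dots,\ell$. It is \textbf{strictly monotone} with respect to a set $B$ if each step removes an element outside $B$ and adds an element of $B$. Such a path moves only elements of $X_0\sd B$, each of them at most once.

We quote two results on split matroids. The first is from \cite[Propositions~15 and~44]{JS}.

\begin{prop}[Joswig and Schr\"oter]\label{prop:js}
Minors and duals of split matroids are split. A split matroid has at most one non-uniform connected component.
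\end{prop}

The second is \cite[Theorem~11]{BKSYY}, with the definition of an elementary split matroid written out. We leave out the hyperedges $\emptyset$ and $S$, as they exclude no set of size $r$.

\begin{prop}[B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi]\label{prop:hyp}
Let $M$ be a connected split matroid of rank $r$ on $S$. There is a family $\cH$ of non-empty proper subsets of $S$, with integers $r_H$ for $H\in\cH$, such that
\[
|H\cap H'|\le r_H+r_{H'}-r\quad\text{for distinct }H,H'\in\cH,
\]
and an $r$-element set $Y\subseteq S$ is a basis if and only if $|Y\cap H|\le r_H$ for all $H\in\cH$.
\end{prop}

A hyperedge $H\in\cH$ is \textbf{tight} at $Y$ if $|Y\cap H|=r_H$.

\section{Exchange distance of basis pairs}
\label{sec:main}

The idea of the proof is the following. At any basis of a connected split matroid, the infeasible exchanges are confined to pairwise disjoint blocks. As a consequence, each of two such matroids forbids at most half of the exchanges that lead towards a target basis. If the greedy procedure stops early, then both forbid exactly half, and the remaining elements form four equal groups arranged in a cycle. With the help of one further element we can go around this cycle until the target is reached. This costs an extra step only if the greedy procedure has not already moved that element.

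We begin with the blocks.

\begin{lem}\label{lem:blocks}
Let $X$ be a basis of a connected split matroid $M$ on $S$. There is a family of pairwise disjoint subsets of $S$, called \textbf{blocks}, such that no two of them cover $S$ and the following hold for every $Y\subseteq S$ with $|Y|=|X|$.
\begin{enumerate}[label={(\alph*)}]\itemsep0em
\item If $Y$ is a basis, then each block contains at most half of $X\sd Y$.\label{it:atmost}
\item If some block halves $X\sd Y$, then $Y$ is a basis.\label{it:half}
\item If $Y$ is not a basis and $|X\sd Y|=2$, then some block contains $X\sd Y$.\label{it:pair}
\end{enumerate}
\end{lem}
\begin{proof}
Take $\cH$ as in Proposition~\ref{prop:hyp}, and let the blocks be the sets $X\sd H$ for the hyperedges $H$ that are tight at $X$. Such a block $F=X\sd H$ agrees with $H$ outside $X$ and is complementary to $H$ inside $X$. Hence
\begin{equation}\label{eq:excess}
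|Y\cap H|-r_H=|(Y-X)\cap H|-|(X-Y)\cap H|=|F\cap(X\sd Y)|-\tfrac12|X\sd Y|,
\end{equation}
which gives \ref{it:atmost}. In the situation of \ref{it:pair}, a hyperedge whose bound is violated by $Y$ must be tight at $X$, so \ref{it:pair} follows from \eqref{eq:excess} as well. For distinct $H,H'\in\cH$ we have
\begin{equation}\label{eq:two}
|Y\cap H|+|Y\cap H'|=|Y\cap(H\cup H')|+|Y\cap H\cap H'|\le r+|H\cap H'|\le r_H+r_{H'}.
\end{equation}
So if one hyperedge is tight at $Y$, then $Y$ obeys all the other bounds. By \eqref{eq:excess}, this proves \ref{it:half}.

Now let $H\ne H'$ both be tight at $X$. Then \eqref{eq:two} holds with equality for $Y=X$, so $H\cap H'\subseteq X\subseteq H\cup H'$. This says precisely that $X\sd H$ and $X\sd H'$ are disjoint. If these two blocks covered $S$, then $H\sd H'=S$, that is, $H'=S-H$. We would get $r_M(H)+r_M(S-H)\le r_H+r_{H'}=|X|=r$, contrary to the connectivity of $M$.
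\end{proof}

The core of the paper is the next theorem.

\begin{thm}\label{thm:common}
Let $A$ and $B$ be common bases of two connected split matroids $M$ and $N$ on $S$. Then there is a path from $A$ to $B$ of length at most $|A-B|+1$. If $A\sd B=S$, then there is one of length $|A-B|$.
\end{thm}
\begin{proof}
Let $A=X_0,X_1,\dots,X_s$ be a path that is strictly monotone with respect to $B$ and cannot be extended as such. Put $X=X_s$ and $d=|X-B|$, so that $s+d=|A-B|$. We may assume that $d>0$. Apply Lemma~\ref{lem:blocks} to $X$ in both $M$ and $N$. A block of $M$ and a block of $N$ are counted separately even if they are equal as sets. The subscripts of $C$ and $F$ below are taken modulo $4$.

\begin{cl}\label{cl:cycle}
There are a partition of $X\sd B$ into sets $C_1,\dots,C_4$ of size $d/2$ and blocks $F_1,\dots,F_4$ such that, for every $k$, the sets $C_k$ and $C_{k+1}$ lie on opposite sides of $X$, the blocks $F_k$ and $F_{k+1}$ belong to different matroids, and $F_k\cap(X\sd B)=C_k\cup C_{k+1}$.
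\end{cl}
\begin{proof}
Let $P=X-B$ and $Q=B-X$, and for a block $F$ let $p_F=|F\cap P|$ and $q_F=|F\cap Q|$. As the path cannot be extended, Lemma~\ref{lem:blocks}\ref{it:pair} shows that each of the $d^2$ pairs in $P\times Q$ lies in a block. Lemma~\ref{lem:blocks}\ref{it:atmost} with $Y=B$ gives $p_F+q_F\le d$. Each of the $2d$ elements of $P\cup Q$ lies in at most one block of each matroid. Summing over the blocks of both matroids, we obtain
\[
d^2\le\sum_F p_Fq_F\le\sum_F\frac{(p_F+q_F)^2}{4}\le\frac d4\sum_F(p_F+q_F)\le\frac d4\cdot 4d=d^2.
\]
All four inequalities are therefore equalities. So no pair in $P\times Q$ lies in two blocks, every block meeting $P\cup Q$ has $p_F=q_F=d/2$, and the blocks of each matroid cover $P\cup Q$.

Thus each matroid has exactly two blocks meeting $P\cup Q$. Let those of $M$ meet it in $P_1\cup Q_1$ and $P_2\cup Q_2$, where $P_1,P_2\subseteq P$ and $Q_1,Q_2\subseteq Q$ have size $d/2$. A block of $N$ that meets $P_1$ avoids $Q_1$, so it contains $Q_2$, and so it avoids $P_2$. Hence the two blocks of $N$ meet $P\cup Q$ in $Q_2\cup P_1$ and $Q_1\cup P_2$. Take $(C_1,C_2,C_3,C_4)=(P_1,Q_1,P_2,Q_2)$.
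\end{proof}

Call an element \textbf{free} if it lies in at most one of $F_1,\dots,F_4$. No element of $X\sd B$ is free. Since $F_1\cap F_3=F_2\cap F_4=\emptyset$, the non-free elements are those of $(F_1\cup F_3)\cap(F_2\cup F_4)$. A free element exists, because $F_1$ and $F_3$ do not cover $S$. Moreover,
\begin{equation}\label{eq:star}
\text{if $Y$ is a common basis and $X\sd Y$ has no free element, then every $F_k$ halves $X\sd Y$.}\tag{$\star$}
\end{equation}
Indeed, $F_k$ and $F_{k+2}$ together cover $X\sd Y$, and neither contains more than half of it.

The sets $X\sd X_j$ shrink as $j$ grows, and $X\sd X_s$ is empty. Let $i$ be the least index for which $X\sd X_i$ has no free element. If $i\ge1$, let $z$ be a free element of $X_{i-1}\sd X_i$. If $i=0$, let $z$ be any free element.

After shifting the subscripts in Claim~\ref{cl:cycle} cyclically, we may assume that $z\notin F_4\cup F_1\cup F_2$. This and the claim both remain true if we simultaneously swap $C_1$ with $C_2$, $C_3$ with $C_4$, and $F_2$ with $F_4$. So we may also assume that $z$ and $C_1$ lie on opposite sides of $X$. List the elements of $X\sd B$ as $w_1,\dots,w_{2d}$ with $w_t\in C_t$ for all $t$, that is, by going around the four sets repeatedly. Then $z,w_1,\dots,w_{2d}$ lie alternately inside and outside $X$, in one order or the other. Define
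\[
X'_j=X_j\sd\{z,w_1\}\quad(i\le j\le s),\qquad\quad Y_t=X\sd\{z,w_1,\dots,w_{2t-1}\}\quad(1\le t\le d).
\]

\begin{cl}\label{cl:bases}
All the sets $X'_j$ and $Y_t$ are common bases.
\end{cl}
\begin{proof}
Let $Y$ be one of them. For $j\ge i$, the set $X\sd X_j$ contains no free element and is disjoint from $X\sd B$, so it contains neither $z$ nor $w_1$. It follows that $|Y|=|X|$, and that $X\sd Y$ is the disjoint union of two parts:
\begin{itemize}\itemsep0em
\item one of the sets $\{z,w_1\}$ and $\{z,w_1,w_2,w_3\}$;
\item either $X\sd X_j$ with $j\ge i$, or a run of consecutive $w$'s whose length is divisible by $4$.
\end{itemize}
The second part is halved by every $F_k$, by \eqref{eq:star} or by Claim~\ref{cl:cycle}, respectively. As $z\notin F_4\cup F_1\cup F_2$, the set $\{z,w_1\}$ is halved by $F_4$ and $F_1$, and the set $\{z,w_1,w_2,w_3\}$ is halved by $F_1$ and $F_2$. So a block of each matroid halves $X\sd Y$, and Lemma~\ref{lem:blocks}\ref{it:half} applies.
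\end{proof}

Since $X'_s=Y_1$ and $Y_d\sd B=\{z,w_{2d}\}$, the sequence
\begin{equation}\label{eq:path}
X'_i,\dots,X'_s,Y_2,\dots,Y_d,B
\end{equation}
is a path of length $s-i+d$. If $i=0$, we put $A=X_0$ in front of it and get a path of length $s+d+1=|A-B|+1$. If $i\ge1$, write $X_{i-1}\sd X_i=\{z,z'\}$. Then $X_{i-1}\sd X'_i=\{z',w_1\}$, so we can put $X_0,\dots,X_{i-1}$ in front of \eqref{eq:path} and get a path of length $s+d=|A-B|$. Finally, if $A\sd B=S$, then every free element lies in $S-(X\sd B)=X\sd X_0$, and so $i\ge1$.
\end{proof}

It remains to translate this into the language of basis pairs.

\begin{thm}[B\'erczi and Schwarcz]\label{thm:main}
In a split matroid $M$ of rank $r$, any two compatible basis pairs $(A_1,A_2)$ and $(B_1,B_2)$ have exchange distance at most $\min\{r,r-|A_1\cap B_1|+1\}$.
\end{thm}
\begin{proof}
Let $I=A_1\cap A_2$, and let $L=(M|(A_1\cup A_2))/I$, a split matroid on $E=A_1\sd A_2$. The map $Y\mapsto(I\cup Y,\,I\cup(E-Y))$ is a bijection from the common bases of $L$ and $L^*$ to the basis pairs compatible with $(A_1,A_2)$. It turns paths into sequences of symmetric exchanges. We thus need a short path from $A=A_1-I$ to $B=B_1-I$, where $|A-B|=r-|A_1\cap B_1|$.

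We treat the connected components of $L$ one after another. In a uniform component, all sets of the right size are bases of both the component and its dual, so a strictly monotone path reaches the target. By Proposition~\ref{prop:js}, there is at most one other component, and both it and its dual are connected split matroids. Applying Theorem~\ref{thm:common} to these two, we get a path of total length at most $|A-B|+1$.

This proves the theorem if $A_1\cap B_1\ne\emptyset$. Otherwise $I=\emptyset$ and $B_1=A_2$, so $A\sd B=E$. The second part of Theorem~\ref{thm:common} then gives total length $|A-B|=r$.
\end{proof}

The standard example of $K_4$, see~\cite{Farber,BS}, illustrates the construction and shows that the extra step can be necessary. Take its graphic matroid and the dual, with $A=\{12,23,34\}$ and $B=\{13,23,24\}$. Each of the four exchanges from $A$ towards $B$ creates a triangle or the complement of a triangle, so $s=0$ and $d=2$. With $z=23$ and $(w_1,\dots,w_4)=(13,34,24,12)$, we obtain the path $A$, $\{12,13,34\}$, $\{12,13,24\}$, $B$.

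\begin{cor}[B\'erczi and Schwarcz]
Split matroids satisfy Conjectures~\ref{conj:gabow} and~\ref{conj:white}.
\end{cor}
\begin{proof}
Conjecture~\ref{conj:white} is immediate from Theorem~\ref{thm:main}. For Conjecture~\ref{conj:gabow}, put the elements of $A\cap B$ at the start of both lists in the same order and contract them. We may thus assume that $A\cap B=\emptyset$. At most $r$ symmetric exchanges transform $(A,B)$ into $(B,A)$. All $2r$ elements have to move, so each moves exactly once. List the elements of $A$ and of $B$ in the order in which they move.
\end{proof}

\section{Shortest sequences and longest strictly monotone sequences}
\label{sec:opt}

It is also shown in~\cite{BS} that optimal sequences can be found efficiently. This is not needed for Theorem~\ref{thm:main}, but it follows quickly from the same construction. Matroids are given by independence oracles.

\begin{thm}
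For common bases $A$ and $B$ of two connected split matroids, one can find in polynomial time a shortest path from $A$ to $B$, and a longest path from $A$ that is strictly monotone with respect to $B$. The same holds for sequences of symmetric exchanges and compatible basis pairs of a split matroid.
\end{thm}
\begin{proof}
We use the notation of the proof of Theorem~\ref{thm:common}. A path from $A$ to $B$ has length at least $|A-B|$, with equality exactly when it is strictly monotone. So the path constructed there solves both problems if $d=0$ or $i\ge1$.

Suppose that $d>0$ and $i=0$. Then $A\sd B$ has no free element. Let $Y$ be any member of a strictly monotone path from $A$. As $X\sd Y\subseteq A\sd B$, it follows from \eqref{eq:star} and \eqref{eq:excess} that the hyperedges $H_k=X\sd F_k$ are tight at $Y$. Hence the two elements moved in a step of such a path belong to the same sets $H_k$. In particular, both or neither lie in $T=H_1\sd H_2=F_1\sd F_2$, and therefore $|Y\cap T|=|A\cap T|=|X\cap T|$. On the other hand, $T\cap(X\sd B)=C_1\cup C_3$ is one of $X-B$ and $B-X$, so $|X\cap T|$ and $|B\cap T|$ differ by $d$. This gives $|Y-B|\ge d$. Consequently $X_0,\dots,X_s$ is a longest strictly monotone path, and the constructed path of length $|A-B|+1$ is a shortest path to $B$.

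For the algorithm, compute $X_0,\dots,X_s$ greedily, and stop if $d=0$. By Lemma~\ref{lem:blocks}, the pairs $(p,q)\in P\times Q$ for which $X-p+q$ is not a basis of $M$ are exactly those in $(P_1\times Q_1)\cup(P_2\times Q_2)$. So $d^2$ oracle calls determine these four sets. Try all eight ways of naming them $C_1,\dots,C_4$ with alternating sides, and all $z\in S-(X\sd B)$. In each trial, let $i$ be the index of the greedy step that moves $z$, or $i=0$ if there is none, and test whether the resulting sequence is a path. The shortest path found is optimal by the above. If its length is $|A-B|$, then it is also a longest strictly monotone path. Otherwise the greedy path is one.

For basis pairs, use the reduction in the proof of Theorem~\ref{thm:main}. The components of $L$ can be computed in polynomial time, and the two elements of an exchange always lie in the same component. Both problems can thus be solved in each component separately.
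\end{proof}

\section{Conclusion}

We have reduced the exchange distance bound for split matroids to one double counting argument and one explicit path. The proof of Theorem~\ref{thm:common} uses the matroids only through Lemma~\ref{lem:blocks}, and it needs no relation between them.

Connectivity served only to provide a free element, but it cannot simply be dropped. Consider the two copies of $U_{1,2}\oplus U_{1,2}$ with parallel classes $\{1,2\},\{3,4\}$ and $\{2,3\},\{1,4\}$. Their only common bases are $\{1,3\}$ and $\{2,4\}$, and no path joins them. For two arbitrary matroids, deciding whether a path exists takes exponentially many oracle calls, as shown by Kobayashi, Mahara and Schwarcz~\cite{KMS}. It would be interesting to find further classes in which a count of the infeasible exchanges controls the greedy procedure.

\end{document}
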